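\documentclass{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\hh}{\mathsf h}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Generic absence of embedded Neumann-Poincar\'e eigenvalues]{Generic absence of embedded eigenvalues\\ for the Neumann-Poincar\'e operator,\\ and embedded eigenvalues without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article shows that embedded eigenvalues of the Neumann-Poincar\'e (NP) operator are exceptional, but do not require symmetry. Consider any closed connected Lipschitz hypersurface in $\R^d$, $d\ge2$, that has one smooth patch. After a Baire generic smooth perturbation of this patch, every nonzero NP eigenvalue is simple and isolated. Nothing is assumed about the singularities of the surface or about the nature of the essential spectrum. In the other direction, curves with straight corners and surfaces with circular conical points, symmetric or not, have arbitrarily small local $C^1$ perturbations with infinitely many embedded eigenvalues.
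\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with connected boundary $\Gamma$ and outward unit normal $\nu$. We study the adjoint Neumann-Poincar\'e operator
\[
K_\Gamma f(x)=\frac{2}{|S^{d-1}|}\,\mathrm{p.v.}\!\int_\Gamma\frac{\langle x-y,\nu_x\rangle}{|x-y|^d}\,f(y)\,dS(y),\qquad x\in\Gamma,
\]
on the energy space $\mathcal E\simeq H^{-1/2}(\Gamma)$. In the inner product given by the single-layer potential, $K_\Gamma$ is self-adjoint and has its spectrum in $(-1,1]$ \cite{KPS,Per}. Corners and conical points produce intervals of essential spectrum \cite{BZ,HP,PP}. Our goal is to understand when the essential spectrum contains eigenvalues.

Embedded eigenvalues were observed numerically in \cite{HKL}. Li and Shipman \cite{LS} constructed finitely many for curves with a corner and a reflection symmetry. Li, Perfekt and Shipman \cite{LPS} constructed infinitely many for a surface of revolution with a conical point. In both cases, an eigenvalue from one symmetry class lies in the essential spectrum of another class. The authors of \cite[Section~2.2]{LPS} expect embedded eigenvalues to disappear in general under smooth perturbations that break the symmetry. For a curve with a corner, Perfekt \cite{Per} proved that eigenvalues can accumulate only at three thresholds. For smooth boundaries in dimension $d\geq3$, where $K_\Gamma$ is compact, Ando, Kang, Miyanishi and Putinar \cite{AKMP} proved that the nonzero eigenvalues are generically simple.

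We confirm the expectation of \cite{LPS} for all nonzero eigenvalues, and for arbitrary singularities. Given a bounded open set $O$, let $\cV(O)$ consist of the fields $V\in C^\infty(\R^d;\R^d)$ that vanish outside $O$ and satisfy $\sup|\nabla V|<1$. With the $C^\infty$ topology this is a Baire space. Each $I+V$ is a diffeomorphism, and we write $\Omega_V$ and $\Gamma_V$ for the images of $\Omega$ and $\Gamma$.

\begin{theorem}\label{thm:generic}
Suppose that $O$ contains a point of $\Gamma$ near which $\Gamma$ is $C^\infty$. Then, for all $V$ in a residual subset of $\cV(O)$, every nonzero eigenvalue of $K_{\Gamma_V}\colon\mathcal E\to\mathcal E$ is simple and is an isolated point of the spectrum. In particular, no nonzero eigenvalue lies in the essential spectrum.
\end{theorem}

The set $O$ may be a small ball far from all singularities, and then the nonzero essential spectrum does not depend on $V$. The theorem covers the examples of \cite{LS,LPS}, polyhedra, and surfaces for which nothing is known about the spectral type. It says nothing about the eigenvalue $0$, at which the underlying transmission problem is not elliptic.

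Our second result shows that the exceptional surfaces need not have any symmetry. By a \emph{vertex} we mean a point near which $\Omega$ coincides with a cone with smooth cross-section.

\begin{theorem}\label{thm:exist}
Suppose that $\Gamma$ is $C^\infty$ apart from finitely many vertices, and that the essential spectrum of $K_\Gamma$ contains a nontrivial interval with endpoint $0$. Let $O$ be an open set that meets $\Gamma$, and let $\eps>0$. Then there is a $C^1$ field $V$, supported in $O$, smooth except at one point, and satisfying $\|V\|_{C^1}<\eps$, such that $K_{\Gamma_V}$ has the same essential spectrum as $K_\Gamma$ and has infinitely many eigenvalues in its interior.
\end{theorem}

The spectral hypothesis holds if $d=2$ and $\Gamma$ has a corner \cite{PP}, or if $d=3$ and one vertex is the tip of a circular cone \cite{HP}, \cite[Lemma~4]{LPS}. If $\Gamma$ has no Euclidean symmetry, then neither has $\Gamma_V$ for small $\eps$, because the orthogonal group has no small subgroups. Any finite number of embedded eigenvalues can be obtained with a smooth $V$.

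Generic absence of embedded eigenvalues is usually derived from Fermi's golden rule, as in \cite{AHS,CdV}. This needs a description of the continuous spectrum, which is not available here. Theorem~\ref{thm:generic} is closer in spirit to the results of Gordon \cite{Gor1,Gor2} and of del Rio, Makarov and Simon \cite{DMS} on perturbations of finite rank. A change of shape, however, has infinite rank and no definite sign. The proof has the following steps.

\begin{enumerate}[label=(\alph*)]
\item For generic $V$, every eigenfunction persists under all further small perturbations.
\item The first variation of the eigenvalue is an indefinite form in the Cauchy data of the eigenfunction. The second variation under a tiny oscillating bump is a definite form.
\item Bumps can be combined so that the eigenvalue does not move. Each such combination constrains every approximate eigenfunction.
\item\label{obs} These constraints force approximate eigenfunctions to be locally proportional to the exact one, with a H\"older exponent larger than $1/2$.
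\item When the eigenvalue is moved through an interval, the estimate in \ref{obs} shows that the spectral measures of the original operator vanish on that interval, except at the eigenvalue itself.
\end{enumerate}

For Theorem~\ref{thm:exist} we attach clusters of small resonant bumps, tuned so that their couplings to the vertices cancel. This kind of interference goes back to Friedrich and Wintgen \cite{FW}, and embedded eigenvalues of waveguides have been kept in place by fine tuning in \cite{Naz}.

Section~\ref{sec:prelim} sets up the variational problem and states four local lemmas. Theorems~\ref{thm:generic} and~\ref{thm:exist} are proved in Sections~\ref{sec:generic} and~\ref{sec:exist}. The proofs of the local lemmas are collected in Section~\ref{sec:est}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Functions are real-valued. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the quantities being varied, and $y=(y',y_d)$ for points of $\R^d$. A bilinear form $q$ is identified with the operator $u\mapsto q(u,\cdot)$.

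\subsection{The variational formulation}
Let $H=\{u\in H^1_{\rm loc}(\R^d):\nabla u\in L^2\}/\R$, with norm $\|u\|=\|\nabla u\|_{L^2}$, and put $|u|_Y=\|\nabla u\|_{L^2(Y)}$. Test functions are dense in $H$. Define a self-adjoint operator $T$ on $H$ by
\[
\langle Tu,v\rangle=\int_\Omega\nabla u\cdot\nabla v .
\]
The single-layer potential gives a unitary equivalence between $K_\Gamma$ on densities of mean zero and $I-2T$ on the orthogonal complement of $\ker T\oplus\ker(I-T)$. The only other part of the spectrum of $K_\Gamma$ is the simple isolated eigenvalue $1$; see \cite{BZ,KPS,Per}. It therefore suffices to study $T$ at points $\mu$ of $\cI=(0,1)\setminus\{1/2\}$. We put
\[
\lambda=1-2\mu,\quad m=\mu(1-\mu),\quad \kappa=\mathbf 1_\Omega-\mu,\quad q(u,v)=\langle(T-\mu)u,v\rangle=\int\kappa\,\nabla u\cdot\nabla v .
\]

Elements of the spectral subspace of $T$ for $(0,1)$ are harmonic off $\Gamma$. If $|u|_Y=0$ for such an element and a ball $Y$ that meets both sides of $\Gamma$, then $u=0$, since both sides are connected. We call this \emph{unique continuation}. Apart from this property and the fact that $\Gamma$ is a null set, Section~\ref{sec:generic} uses nothing about $\Omega$ away from the smooth patch. In particular, it applies to a half-space.

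Let $T_V$ be the operator associated with $\Omega_V$. With $\Psi=I+V$, a change of variables gives
\[
q^V(u,v):=\langle(T_V-\mu)(u\circ\Psi^{-1}),v\circ\Psi^{-1}\rangle=\int\kappa\,A_V\nabla u\cdot\nabla v,\qquad A_V=(\det\nabla\Psi)\,\nabla\Psi^{-1}\nabla\Psi^{-T},
\]
where $\nabla\Psi^{-1}$ denotes the inverse matrix. Let $B^V=q^V-q$, and let $B_1^V$ and $B_2^V$ be its linear and quadratic parts in $V$. For $\sup|\nabla V|\le1/2$ we have $|B^V(u,v)|\lesssim\sup|\nabla V|\,|u|_{\supp V}|v|_{\supp V}$.

\subsection{Local solutions}
We call $v$ a \emph{solution in} an open set $Y$ if $q(v,z)=0$ for all $z\in C_c^\infty(Y)$. The first lemma is an instance of T-coercivity \cite{BCC}.

\begin{lemma}\label{lem:local}
Let $\mu$ range over a compact subset of $\cI$.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ is $C^1$ near $x_0$, then $q$ is uniformly invertible on $H^1_0(U)$ for some arbitrarily small neighborhoods $U$ of $x_0$. If $\Omega$ is a half-space, then $q$ is invertible on $H$.
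\item If $\Gamma$ is $C^1$ in $Y$ and $Y'\Subset Y$, then $|v|_{Y'}\lesssim\|qv\|_{H^{-1}(Y)}+\|v\|_{L^2(Y)}$.
\item If $\Gamma$ is smooth in a ball $Y$, then solutions $v$ in $Y$ are smooth up to $\Gamma$ from each side. On $Y'\Subset Y$, each one-sided derivative of $\nabla v$ is $\lesssim|v|_Y$, with a constant that depends on finitely many derivatives of $\Gamma$.
\end{enumerate}
\end{lemma}

By (ii) and Rellich's theorem, a singular Weyl sequence for $\mu\in\cI$ tends to zero in energy near every point at which $\Gamma$ is $C^1$. Hence the essential spectrum in $\cI$ is unchanged by $C^1$ perturbations supported in the $C^1$ part of $\Gamma$. For a surface as in Theorem~\ref{thm:exist}, it depends only on the cones at the vertices.

Given $U$ as in (i), let $G\colon H^*\to H_0^1(U)\subset H$ be the inverse of $q$ on $H^1_0(U)$, and let $P=I-Gq$. Thus $Pv$ is the solution in $U$ that agrees with $v$ outside $U$.

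On a smooth part of $\Gamma$, the Cauchy data of a solution are
\[
Jv=\big(\nabla_\Gamma v,\ m^{-1/2}\kappa\,\partial_\nu v\big).
\]
They are the same from both sides. For pairs $a=(a',a_d)$ and $p=(p',p_d)$ of this type, let
\[
\hh(a,p)=a'\cdot p'-a_dp_d .
\]
If $w,v$ are solutions near $\supp V$ and $\Gamma$ is smooth there, then the integrand of $B_1^V(w,v)$ is $\kappa$ times the divergence of $(\nabla w\cdot\nabla v)V-(V\cdot\nabla w)\nabla v-(V\cdot\nabla v)\nabla w$. This yields the Hadamard formula (see \cite{Gri})
\begin{equation}\label{eq:hadamard}
B_1^V(w,v)=\int_\Gamma(V\cdot\nu)\,\hh(Jw,Jv)\,dS .
\end{equation}

In the next lemma, $x_0$ is a smooth point of $\Gamma$ and $Y_\rho$ is the ball of radius $\rho$ about $x_0$.

\begin{lemma}\label{lem:cauchy}
Let $\rho$ be small and $0<\theta<1$. There is $\rho'\in(0,\rho)$, depending only on $\rho$ and $\theta$, such that every solution in $Y_\rho$ with $|v|_{Y_\rho}\le1$ satisfies
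\[
|v|_{Y_{\rho'}}\lesssim\sup_{\Gamma\cap Y_{\rho/2}}|Jv|^\theta .
\]
\end{lemma}

\subsection{Small bumps}\label{sec:bumps}
Assume that $\Gamma$ is smooth in $U$. A \emph{frame} is a point $x\in\Gamma\cap U$ together with an orthonormal basis $e_1,\dots,e_d$ with $e_d=\nu_x$. In these coordinates $\Gamma$ is the graph of a function $\varphi$ that vanishes to second order at $0$. Fix $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $\phi\in C_c^\infty((-1,1)^{d-1})$ and small $r>0$, define
\[
k(y)=\phi(y')\zeta(y_d),\qquad \Xi_r(y)=x+ry+\varphi(ry')e_d,\qquad V^\phi_{x,r}(\Xi_r(y))=r\,k(y)\,e_d .
\]
The field $V^\phi_{x,r}$ is supported within distance $O(r)$ of $x$, and $\|V^\phi_{x,r}\|_{C^j}\lesssim r^{1-j}$.

Let $L=L^2((-1,1)^d;\R^d)$, and let $D_rv\in L$ be the restriction of $r^{-1}\nabla(v\circ\Xi_r)$ to the cube. A map with differential $I+e_d\otimes\xi$ has the coefficient matrix $A[\xi]$ given by
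\begin{equation}\label{eq:A}
A[\xi]\alpha\cdot\beta=(1+\xi_d)\,\alpha\cdot\beta-(\xi\cdot\alpha)\beta_d-(\xi\cdot\beta)\alpha_d+\frac{|\xi|^2}{1+\xi_d}\,\alpha_d\beta_d .
\end{equation}
Consequently, for $V=V^\phi_{x,r}$ with small $\phi$,
\begin{equation}\label{eq:M}
B^V(u,v)=r^d\langle M_rD_ru,D_rv\rangle_L,\qquad M_r=\kappa\big(A[\nabla\varphi(r\,\cdot)+\nabla k]-A[\nabla\varphi(r\,\cdot)]\big)=M_0+O(r).
\end{equation}
If $v$ is a solution in a ball $Y\ni x$, then $D_rv=D_0v+O(r)|v|_Y$, where $D_0v$ is the piecewise constant field $(\nabla_\Gamma v(x),\partial_\nu v(x))$. Let $q^\flat$ be the form of the half-space $\{y_d<0\}$, let $Dv\in L$ be the restriction of $\nabla v$, and put $\mathsf G=D(q^\flat)^{-1}D^*$.

\begin{lemma}\label{lem:blowup}
As $r\to0$, $r^dD_rGD_r^*\to\mathsf G$ in operator norm on $L$.
\end{lemma}

With the unitary Fourier transform on $\R^{d-1}$, define
\[
N_\phi=\int\frac{\xi\otimes\xi}{|\xi|}\,|\hat\phi(\xi)|^2\,d\xi,\qquad
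\QQ_\phi(a,p)=-\frac1\lambda\big(N_\phi a'\cdot p'+(\tr N_\phi)\,a_dp_d\big).
\]
Unlike $\hh$, the form $\QQ_\phi$ is definite whenever $\phi\ne0$.

\begin{lemma}\label{lem:var}
Let $V=V^\phi_{x,r}$, and let $w,v$ be solutions in a ball $Y\ni x$ with $|w|_Y\le1$. Then, as $r\to0$,
\begin{align*}
r^{-d}B_1^V(w,v)&=\hh(Jw(x),Jv(x))\textstyle\int\phi+O(r)|v|_Y,\\
r^{-d}\big(B_2^V(w,v)-B_1^V(GB_1^Vw,v)\big)&=\QQ_\phi(Jw(x),Jv(x))+o(1)|Jv(x)|+O(r)|v|_Y .
\end{align*}
If all moments of $\phi$ of order at most $\ell$ vanish, then $|B_1^V(w,v)|\lesssim r^{d+\ell+1}|v|_Y$.
\end{lemma}

The estimates of this section are uniform for $\mu$ in a compact subset of $\cI$ and for $x$ in a compact subset of $Y\cap U$. They remain uniform when $\Gamma$ is replaced by $\Gamma_{tW}$, with $W\in C_c^\infty(U)$ fixed and $t$ small.

\section{The NP operator on generic perturbations}\label{sec:generic}

We first single out a residual set of perturbations. We then prove a local estimate for approximate eigenfunctions, and deduce Theorem~\ref{thm:generic} from it.

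\subsection{Three generic properties}
Fix a smooth, relatively open piece $\Sigma\subset\Gamma\cap O$, and let $\Sigma_V$ be its image under $I+V$.

\begin{lemma}\label{lem:generic}
All $V$ in a residual subset of $\cV(O)$ have the following properties.
\begin{enumerate}
\item[A-1.] If $u$ is a unit eigenfunction of $T_V$ and $\eps>0$, then for every $V'$ near $V$ the operator $T_{V'}$ has an eigenfunction $u'$ with $\|u'-u\|\le\eps$.
\item[A-2.] $\Sigma_V$ contains no real analytic arc.
\item[A-3.] If $u$ is an eigenfunction of $T_V$ with eigenvalue in $\cI$, then $a=Ju$ satisfies $a'\ne0$, $a_d\ne0$ and $\hh(a,a)\ne0$ on a dense open subset of $\Sigma_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For A-1 we use Fort's argument \cite{Fort}. Give the closed unit ball $\mathbb B$ of $H$ its weak topology, which is compact and metrizable. Since $T_V$ is strongly continuous in $V$, the set
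\begin{equation}\label{eq:graph}
\{(V,\mu,u)\in\cV(O)\times[0,1]\times\mathbb B: T_Vu=\mu u\}
\end{equation}
is closed. Let $C$ run through a countable family of closed subsets of $\mathbb B$ that contains a neighborhood base at every point. The set of $V$ for which $T_V$ has an eigenvector (possibly zero) in $C$ is closed, so its boundary is nowhere dense. If $V$ avoids all these boundaries, then nearby operators have eigenvectors $u'\in\mathbb B$ that are weakly close to $u$. As $\|u\|=1$, they are also close in norm.

In the rest of the proof, $\Sigma'\Subset\Sigma$ runs through a countable base of $\Sigma$, and $n\in\mathbb N$.

For A-2, consider the set of $V$ for which the closure of $\Sigma'_V$ contains an arc $\gamma\colon[-1/n,1/n]\to\R^d$ with $|\gamma'(0)|=1$ and $|\gamma^{(j)}|\le n^jj!$ for all $j\geq1$. This set is closed. Suppose that it contains a $C^\ell$ neighborhood of $V$, and let $F$ be a defining function of $\Sigma_V$. For large $\omega$, a perturbation of size $O(1/\omega)$ in $C^\ell$ moves $\Sigma'_V$ into the hypersurface
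\[
F(x)=\omega^{-\ell-1}\sum_{j=1}^d2^j\cos\omega x_j .
\]
This hypersurface then contains an arc $\gamma_\omega$ as above. Along a subsequence, $\omega^{\ell+1}F(\gamma_\omega(s/\omega))$ converges in $C^\infty_{\rm loc}$ to a function $g(s)=\sum2^j\cos(\theta_j+b_js)$ with $|b|=1$. The derivatives of order $\ell+2$ are $O(1/\omega)$, so $g$ is a bounded polynomial and hence constant. But the coefficient of the highest frequency in $g$ is a sum of numbers whose moduli are distinct powers of $2$, so it is not zero. This contradiction proves that A-2 is generic.

Assume A-2, and let $u$ be as in A-3. By Lemma~\ref{lem:cauchy} and unique continuation, $Ju$ does not vanish on any open piece of $\Sigma_V$. If $a_d=0$ on such a piece, then $u$ is harmonic across it and $\nabla u$ is tangent to it. The piece then contains analytic integral curves of $\nabla u$. If $a'=0$ on a connected piece, where $u=c$, then $\kappa(u-c)$ is harmonic across it. The piece then contains a regular analytic level set. Both cases contradict A-2.

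It remains to treat $\hh(a,a)$. Consider the set of $V$ for which $T_V$ has an eigenpair $(\mu,u)$ such that $\mu$ is at distance at least $1/n$ from $\{0,\frac12,1\}$, $\|u\|\le1$, and
\[
|Ju|\ge1/n\quad\text{and}\quad\hh(Ju,Ju)=0\quad\text{on }\Sigma'_V .
\]
By Lemma~\ref{lem:local}(iii) this set is closed. Suppose that it contains a $C^\ell$ neighborhood of $V$, with $\ell$ large. Take $\Omega_V$ as the reference domain, and choose $x\in\Sigma'_V$ and $\phi\ne0$ with vanishing moments up to order $\ell$. Put $W=V^\phi_{x,r}$ and $\tau=r^\ell$, so that $\|\tau W\|_{C^\ell}\lesssim r$. For small $r$, the further perturbation by $\tau W$ has an eigenpair $(\mu_r,u_r)$ as above. Using $\mu=\mu_r$, let $\tilde u=u_r\circ(I+\tau W)$ and $w=P\tilde u$. Then $\tilde u=w-GB^{\tau W}\tilde u$, and therefore
\[
\tilde u=w-\tau GB_1^Ww+O(\tau^2r^{d/2}).
\]
Formula \eqref{eq:hadamard} on the perturbed surface and Lemma~\ref{lem:var} give
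\begin{align*}
0=\frac{d}{ds}B^{sW}(\tilde u,\tilde u)\Big|_{s=\tau}
&=B_1^W(w,w)+2\tau\big(B_2^W(w,w)-B_1^W(GB_1^Ww,w)\big)+O(\tau^2r^d)\\
&=2\tau r^d\big(\QQ_\phi(Jw(x),Jw(x))+o(1)\big).
\end{align*}
Thus $Jw(x)\to0$. Along a subsequence, $\mu_r$ converges, and $u_r$ and $w$ have the same weak limit $u$. By Lemma~\ref{lem:local}(iii), their Cauchy data converge to those of $u$. Hence $Ju(x)=0$ and $|Ju(x)|\ge1/n$, which is impossible.
\end{proof}

\subsection{Approximate eigenfunctions}
Fix $V$ as in Lemma~\ref{lem:generic}, and rename $\Omega_V$ as $\Omega$. Let $u_0$ be a unit eigenfunction with eigenvalue $\mu_0\in\cI$, and let $x_0$ be a point of the set in A-3. Choose a neighborhood $U\Subset O$ of $x_0$ as in Lemma~\ref{lem:local}, in which $\Gamma$ is smooth.

Let $0<\eps\le1/4$; its value will be fixed in the next proof. By A-1 there is $\ell\ge1$ such that $T_W$ has an eigenfunction $u_W$ with $\|u_W-u_0\|\le\eps$ whenever $W\in C_c^\infty(U)$ is sufficiently small in $C^\ell$. Two such functions are never orthogonal, so the eigenvalue $\mu_W$ is uniquely determined. It is continuous in $W$, because \eqref{eq:graph} is closed. By A-1 again, we may choose $u_W$ so that $u_W\to u_0$ as $W\to0$ in $C^\infty$. For a fixed $W$, we denote the objects associated with $tW$ by $T_t$, $\mu_t$ and $u_t$.

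\begin{proposition}\label{prop:obs}
There is a ball $Y\subset U$ centered at $x_0$ with the following property. If $W\in C_c^\infty(Y\setminus\{x_0\})$, then, uniformly for small $|t|$ and $v\in H$,
\begin{equation}\label{eq:obs}
[v]:=\inf_{c\in\R}|v-cu_t|_Y\lesssim\|(T_t-\mu_t)v\|^{3/4}\,\|v\|^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $\Gamma$, $q$, $G$, $P$, $J$ and the bumps refer to $\Omega_{tW}$ and $\mu_t$. The symbol $C_0$ denotes constants that depend only on $\Omega$, $u_0$, $x_0$ and $U$, provided that $t$ is small enough. Other constants may also depend on $\eps$, $\ell$ and the radius $\rho$ below. We take $\eps$ small in terms of $C_0$, and this determines $\ell$.

\emph{Step 1: linear algebra.}
Choose a small $\rho_0$ such that, for $a=Ju_t(x)$ and $x\in\Gamma\cap Y_{\rho_0}$, the numbers $|a'|$, $|a_d|$ and $|\hh(a,a)|$ lie in $[1/C_0,C_0]$. For these $a$ and all $p$,
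\begin{equation}\label{eq:algebra}
|p|\le C_0\Big(|\hh(a,p)|+\max_{e}\big|(e\cdot a')(e\cdot p')+a_dp_d\big|\Big),
\end{equation}
where $e$ runs over the unit tangent vectors. Indeed, suppose that the right side vanishes. Summing over an orthonormal basis gives $a'\cdot p'=-(d-1)a_dp_d$, while $a'\cdot p'=a_dp_d$. So $p_d=0$, and then $p'=0$. Compactness gives \eqref{eq:algebra}.

Fix $\phi_0$ with $\int\phi_0=1$. Let $\phi$ be a multiple of $\partial_1^{\ell+1}(\phi_0\cos\omega y_1)$, with $\omega$ so large that
\[
\tr N_\phi=1,\qquad |N_\phi-e_1\otimes e_1|\le\eps .
\]
The moments of $\phi$ vanish up to order $\ell$.

\emph{Step 2: the test perturbations.}
Let $\rho\le\rho_0$, and take any frame at a point $x\in\Gamma\cap Y_{\rho/2}$. Put $\tau=r^\ell$. We use two perturbations,
\[
Z=\tau^2V^{\phi_0}_{x,r}+s\tau^2V^{\phi_0}_{x_0,r}\qquad\text{or}\qquad Z=\tau V^{\phi}_{x,r}+s\tau^2V^{\phi_0}_{x_0,r},
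\]
where $|s|\le S$ and $S$ is a constant of type $C_0$. Let $\mathsf T=\hh$ in the first case and $\mathsf T=\QQ_\phi$ in the second. In both cases $\|Z\|_{C^\ell}\lesssim r$. Write $B=B^Z$. For $w,z\in H$ that are solutions in $U$, define
\[
\cB(w,z)=B\big((I+GB)^{-1}w,z\big).
\]
We have $\|B\|\lesssim\tau$ and $\|Bz\|\lesssim\tau r^{d/2}|z|_{Y_\rho}$. Thus, if $\|w\|\lesssim1$,
\[
\cB(w,z)=B(w,z)-B(GBw,z)+O(\tau^3r^d)|z|_{Y_\rho}.
\]
Expanding $B$ to second order in $\tau$ and applying Lemma~\ref{lem:var}, we obtain
\begin{equation}\label{eq:expand}
\frac{\cB(w,z)}{\tau^2r^d}=\mathsf T(Jw(x),Jz(x))+s\,\hh(Jw(x_0),Jz(x_0))+o(1)|Jz(x)|+O(r)|z|_{Y_\rho}.
\end{equation}

\emph{Step 3: keeping the eigenvalue fixed.}
For small $r$, the domain $(I+Z)\Omega_{tW}$ has an eigenpair $(\mu',u')$ with $\|u'-u_0\|\le\eps$, and $\mu'$ is continuous in $s$. Put $\tilde u=u'\circ(I+Z)$ and $w=P\tilde u=Pu'$. Since $w-u_t=P(u'-u_t)$,
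\begin{equation}\label{eq:close}
|Jw-Ju_t|\le C_0\eps\quad\text{on }\Gamma\cap Y_{\rho_0}.
\end{equation}
The eigenvalue equation reads
\[
q(\tilde u,z)+B(\tilde u,z)=(\mu'-\mu_t)\langle u',z\circ(I+Z)^{-1}\rangle,\qquad z\in H.
\]
It implies that $\tilde u=(I+GB)^{-1}w+O(|\mu'-\mu_t|)$. Taking $z=u_t$, we find
\[
\cB(w,u_t)=(\mu'-\mu_t)\big(\langle u',u_t\rangle+o(1)\big),\qquad\text{where }\langle u',u_t\rangle\ge7/16 .
\]
By \eqref{eq:expand} and \eqref{eq:close}, the left side has opposite signs at $s=S$ and $s=-S$, provided that $S$ is large and $\eps$, $r$ are small. Hence $\mu'=\mu_t$ for some $s$. For this value of $s$, and every $z\in H$ that is a solution in $U$,
\begin{equation}\label{eq:constraint}
\cB(w,z)=B(\tilde u,z)=-q(\tilde u,z).
\end{equation}

\emph{Step 4: the Cauchy data.}
Let $\|v\|=1$ and $\|qv\|\le\delta$. We may assume that $\delta>0$ is small. Put $z=Pv-cu_t$, with $c$ chosen so that $\hh(Ju_t(x_0),Jz(x_0))=0$. Then
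\[
\|z\|\lesssim1,\qquad\|qz\|\lesssim\delta,\qquad\|v-cu_t-z\|\lesssim\delta .
\]
Let $j_\rho$ be the supremum of $|Jz|$ over $\Gamma\cap Y_{\rho/2}$. By \eqref{eq:constraint}, $|\cB(w,z)|\lesssim\delta$. Inserting this and \eqref{eq:close} into \eqref{eq:expand} gives, for small $r$,
\[
|\mathsf T(Ju_t(x),Jz(x))|\le C_0\eps\,j_\rho+C\big(\delta r^{-d-2\ell}+r|z|_{Y_\rho}\big).
\]
This holds for both choices of $\mathsf T$ and for all frames at $x$. By \eqref{eq:algebra} and the choice of $\phi$, a bound of the same form holds for $|Jz(x)|$. We take the supremum over $x$, and fix $\eps$ with $C_0\eps\le1/2$. The result is
\[
j_\rho\lesssim\delta r^{-d-2\ell}+r|z|_{Y_\rho}.
\]

\emph{Step 5: iteration.}
Let $\eta=1/(8(d+2\ell))$, $r=\delta^\eta$ and $\theta=1-\eta/2$. Suppose that $|z|_{Y_\rho}\lesssim\delta^b$ with $0\le b\le3/4$. Then $j_\rho\lesssim\delta^{b+\eta}$, and Lemma~\ref{lem:cauchy} gives $|z|_{Y_{\rho'}}\lesssim\delta^{b+\eta/2}$. Starting from $b=0$ and $\rho=\rho_0$, after finitely many steps we reach a ball $Y$ with $|z|_Y\lesssim\delta^{3/4}$. Its radius depends only on $\rho_0$ and $\eta$, and not on $W$. This proves \eqref{eq:obs}.
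\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}
\begin{proof}
We show that $\mu_0$ is simple and isolated. If $Tv=\mu_0v$, then \eqref{eq:obs} with $t=0$ gives $|v-cu_0|_Y=0$ for some $c$. So $v=cu_0$ by unique continuation, and $\mu_0$ is simple.

By \eqref{eq:hadamard} we can choose $W\in C_c^\infty(Y\setminus\{x_0\})$ with $B_1^W(u_0,u_0)=1$. Let $q_t$ and $B^t$ be the forms $q$ and $B^{tW}$ for the domain $\Omega$ and the parameter $\mu_t$. The functions $\tilde u_t=u_t\circ(I+tW)$ converge to $u_0$ as $t\to0$, and $(q_t+B^t)\tilde u_t=0$. Pairing with $u_0$ gives $\mu_t-\mu_0=t+o(t)$. Thus the continuous function $\mu_t$ covers a neighborhood of $\mu_0$. Moreover,
\begin{equation}\label{eq:Bt}
B^t(\tilde u_t,\tilde u_t)=t+o(t).
\end{equation}

Let $E$ be the spectral measure of the unperturbed operator $T$. Take a small $t\ne0$, a number $0<\delta<1$, and a unit vector $v$ in the range of $E([\mu_t-\delta,\mu_t+\delta])$. Then $\|q_tv\|\le\delta$, and hence
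\begin{equation}\label{eq:orth}
|B^t(v,\tilde u_t)|=|q_t(v,\tilde u_t)|\lesssim\delta .
\end{equation}
Write $\hat z=z\circ(I+tW)^{-1}$, so that $\langle(T_t-\mu_t)\hat v,\hat z\rangle=B^t(v,z)+q_t(v,z)$. Define $f\in H$ by
\[
\langle f,\hat z\rangle=B^t(v,z)-c_1\int_Y\nabla u_t\cdot\nabla\hat z,
\]
with $c_1$ chosen so that $f\perp u_t$. By \eqref{eq:orth}, $c_1=O(\delta)$. Therefore
\[
(T_t-\mu_t)\hat v=f+O(\delta),\qquad|\langle f,z\rangle|\lesssim n\,[z],\qquad\text{where }n=|t|\,|v|_Y+\delta .
\]
Let $\Pi_j$, $j\ge0$, be the spectral projection of $|T_t-\mu_t|$ for $(2^{-j-1},2^{-j}]$. By \eqref{eq:obs}, $[\Pi_jz]\lesssim2^{-3j/4}\|\Pi_jz\|$. By duality, $\|\Pi_jf\|\lesssim2^{-3j/4}n$. It follows that
\[
[\Pi_j\hat v]\lesssim2^{-3j/4}\,2^j\big(2^{-3j/4}n+\delta\big)=2^{-j/2}n+2^{j/4}\delta .
\]
We sum over the $j$ with $2^{-j}\ge\delta$, and apply \eqref{eq:obs} directly to the remaining part of $\hat v$. This gives $[\hat v]\lesssim n+\delta^{3/4}$. In other words,
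\[
v=c\,\tilde u_t+v_1,\qquad|v_1|_Y\lesssim|t|\,|v|_Y+\delta^{3/4}.
\]
By \eqref{eq:Bt} and \eqref{eq:orth}, $|c|\lesssim\delta/|t|+|v_1|_Y$. For small $t$ we can absorb the term $|t|\,|v|_Y$, and we conclude that $|v|_Y\lesssim\delta^{3/4}/|t|$.

Now let $g\in H$ satisfy $|\langle g,z\rangle|\le|z|_Y$ for all $z$. We have shown that
\[
\|E([\mu-\delta,\mu+\delta])g\|^2\lesssim\frac{\delta^{3/2}}{|\mu-\mu_0|^2}
\]
for all $\mu$ in a punctured neighborhood $\Delta$ of $\mu_0$. Cover a compact subinterval of $\Delta$ by $O(1/\delta)$ such intervals and let $\delta\to0$. This shows that $E(\Delta)g=0$. Since $g$ was arbitrary, every $v$ in the range of $E(\Delta)$ has $|v|_Y=0$. By unique continuation, $E(\Delta)=0$.
\end{proof}

\section{The NP operator on perturbations by resonant bumps}\label{sec:exist}

In this section $\Gamma$ is as in Theorem~\ref{thm:exist}. We may assume that $O$ is a small ball centered on $\Gamma$, that $\overline O$ contains no vertex, and that $O\setminus\Gamma$ has two components. Let $\cF\subset H^*$ be the dual of $H^1(O)/\R$, that is, the closed subspace of functionals with $|f(v)|\lesssim|v|_O$. Let $X=\{u\in H:qu\in\cF\}$. If $V$ vanishes outside $O$, then $q^V$ maps $X$ into $\cF$.

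\subsection{Solvability and a model bump}
The first lemma says that the vertices impose only finitely many conditions. Its proof is Kondrat'ev's argument \cite{Kon}; compare \cite{BCCl} for sign-changing coefficients.

\begin{lemma}\label{lem:codim}
For $\mu\in\cI$ and $V\in\cV(O)$, the range of $q^V\colon X\to\cF$ has finite codimension.
\end{lemma}

\begin{proof}
Replacing $\Omega$ by $\Omega_V$, we may assume that $V=0$. Place a vertex at the origin and consider its infinite cone. Substitute $x=e^{-s}\omega$, and write $v=e^{(d/2-1+\beta)s}\tilde v$ and $z=e^{(d/2-1-\beta)s}\tilde z$, where $|\beta|\le1$. Then $q(v,z)$ becomes a translation invariant form $q_\beta(\tilde v,\tilde z)$ on $H^1(\R\times S^{d-1})$. Summing the local estimates of Lemma~\ref{lem:local}(ii) gives
\[
\|\tilde v\|_{H^1}\lesssim\|q_\beta\tilde v\|_{H^{-1}}+\|\tilde v\|_{L^2}.
\]
The Fourier transform in $s$ turns $q_\beta$ into a family of operators on the sphere. This family is holomorphic in $\xi+i\beta$, and its members differ by compact operators. For large $|\xi|$ the last term above can be absorbed, also for the adjoint family, so these operators are invertible. By the analytic Fredholm theorem, invertibility fails at only finitely many points of the strip. Hence there is $\beta\in(0,1)$ such that $\|\tilde v\|_{H^1}\lesssim\|q_\beta\tilde v\|_{H^{-1}}$ at every vertex.

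Let $\varrho$ be the minimum of $1$ and the distance to the vertices, and let $v\in H$ have mean zero on $O$. We apply the last estimate to cutoffs of $v$ near the vertices, which is allowed by Hardy's inequality. Elsewhere we use Lemma~\ref{lem:local}(ii), and near infinity the usual Caccioppoli inequality. This gives
\[
\|\varrho^\beta\nabla v\|_{L^2}\lesssim\|qv\|+\|v\|_{L^2(Y)},
\]
where $Y$ is bounded and stays away from the vertices. The last seminorm is compact relative to the left side. Thus $|v|_O\lesssim\|qv\|+\sum|f_i(v)|$ for finitely many $f_i\in H^*$. By the Hahn--Banach theorem, $\cF$ is contained in the sum of $qH$ and the span of the $f_i$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $\eps>0$, and prescribe a sign. There are $\phi,\phi_1\in C_c^\infty((-1,1)^{d-1})$ with $\|\phi\|_{C^1}<\eps$, and $\mu\in\cI$ with $|\lambda|<\eps$ and $\lambda$ of the prescribed sign, such that the following holds. Let $M(s)$ be the multiplier $M_0$ of \eqref{eq:M} for the profile $\phi+s\phi_1$. Then $q^\flat+D^*M(0)D$ is Fredholm, its kernel is spanned by one function $z$, and
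\[
\langle M'(0)Dz,Dz\rangle_L\ne0,\qquad\langle M(0)Dz,e_1\rangle_L\ne0 .
\]
\end{lemma}

\begin{proof}
Apply Section~\ref{sec:generic} to the half-space, with perturbations in the ball of radius $1/2$. We obtain an arbitrarily small $\phi\ne0$ such that all eigenvalues in $\cI$ of the domain $\{y_d<\phi(y')\}$ are simple and A-3 holds. By Lemma~\ref{lem:local}, this domain has no essential spectrum in $\cI$. By A-3 and \eqref{eq:hadamard}, each eigenfunction admits a profile $\phi_1$ for which the first inequality holds.

An eigenfunction minimizes the energy on each side of the graph, given its trace. Comparison with its reflection in the graph shows that $\mu/(1-\mu)=1+O(\|\phi\|_{C^1})$, so $\lambda$ is small. Replacing $\phi$ by $-\phi$ changes the sign of $\lambda$.

It remains to find an eigenfunction that satisfies the second inequality. Let $\hat z$ be the push-forward of $z$ to the perturbed domain. Integration by parts shows that $\langle M(0)Dz,e_1\rangle_L$ equals the integral of $\nu_1\hat z$ over the graph. This functional is represented in $H$ by the single-layer potential $f$ of $\nu_1$, which is orthogonal to $\ker T$ and to $\ker(I-T)$. If $f$ were orthogonal to all eigenfunctions with eigenvalue in $\cI$, then $Tf=f/2$. This would force $\partial_df=0$ on the distant flat part of the graph. But, as $t\to\infty$,
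\[
\partial_df(te_1)=c\int\frac{\phi\,\partial_1\phi\;dy'}{(|te_1-y'|^2+\phi^2)^{d/2}}=-\frac{cd}{2}\,t^{-d-1}\int\phi^2\,dy'+O(t^{-d-2}),\qquad c\ne0. \qedhere
\]
\end{proof}

\subsection{Creating one eigenvalue}
Let $O'\Subset O$ be a ball centered on $\Gamma$. Let $\mathcal W$ be the set of $C^1$ fields that vanish in $O'$ and outside $O$ and satisfy $\sup|\nabla V|<1/2$, with the $C^1$ topology.

\begin{lemma}\label{lem:step}
Suppose that $\Gamma\cap O'$ contains no analytic arc. Let $\mathcal P\subset\mathcal W$ be a compact set of smooth fields, let $\eps>0$, and prescribe a sign. Then there exist
\begin{itemize}
\item $\mu\in\cI$ with $|\lambda|<\eps$ and $\lambda$ of the prescribed sign,
\item a continuous family $W(s)\in C_c^\infty(O')$, $s\in[-1,1]^N$, with $\|W(s)\|_{C^1}<\eps$,
\item a neighborhood $\mathcal N$ of $\mathcal P$ in $\mathcal W$ and a continuous map $\Phi\colon\mathcal N\times[-1,1]^N\to\R^N$,
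\end{itemize}
such that $s_j\Phi_j(V,s)>0$ when $s_j=\pm1$, and such that $\mu$ is an eigenvalue of $T_{V+W(s)}$ whenever $\Phi(V,s)=0$.
\end{lemma}

\begin{proof}
Take $\phi$, $\phi_1$, $\mu$ and $z$ from Lemma~\ref{lem:model}, applied with a small multiple of $\eps$. Take $U\Subset O'$ from Lemma~\ref{lem:local}, and put $\pi_0=M(0)Dz$.

\emph{Step 1: a single bump.}
The operator $I+M(0)\mathsf G$ on $L$ is Fredholm, with the same kernel and cokernel dimensions as $I+(q^\flat)^{-1}D^*M(0)D$. Since $\mathsf G\pi_0=-Dz$, its kernel is spanned by $\pi_0$, and the kernel of its adjoint is spanned by $Dz$. Hence, for small $s$, the map
\[
L\times\R\ni(\pi,\eta)\mapsto(I+M(s)\mathsf G)\pi-\eta\,Dz
\]
is onto. Its kernel is spanned by a smooth function $(\pi(s),\eta(s))$ that equals $(\pi_0,0)$ at $s=0$. Differentiating and pairing with $Dz$ gives $\eta'(0)\|Dz\|^2=-\langle M'(0)Dz,Dz\rangle\ne0$.

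\emph{Step 2: canceling the couplings.}
Each frame in $U$ determines a functional $\mathsf d\in\cF$ by $\mathsf d(v)=\langle\pi_0,D_0Pv\rangle_L$, and $\mathsf d$ depends continuously on the frame. It has the form
\[
\mathsf d(v)=b'\cdot\nabla_\Gamma Pv(x)+b_d\,\kappa\,\partial_\nu Pv(x),
\]
where $b'\ne0$ by Lemma~\ref{lem:model}, and $b'$ rotates with the frame.

Let $V\in\mathcal P$, and suppose that $v\in H^1(O)/\R$ annihilates $q^VX$ and all the functionals $\mathsf d$. Then $v$ is a solution in $O$ for $q^V$, and so $Pv=v$. Varying the frames shows that $\nabla_\Gamma v=0$ on $\Gamma\cap U$. As in the proof of Lemma~\ref{lem:generic}, the absence of analytic arcs forces $Jv=0$ there. By Lemma~\ref{lem:cauchy} and analyticity, $v$ is constant in $O$.

By Lemma~\ref{lem:codim} and the compactness of $\mathcal P$, there are therefore frames at distinct points $x_1,\dots,x_n$ such that
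\[
X\times\R^n\ni(w,c)\mapsto q^Vw+\sum_{j\le n}c_j\mathsf d_j\in\cF
\]
is onto for all $V$ near $\mathcal P$. It has a bounded right inverse that is continuous in $V$. Choose a second frame, at a new point $x_{n+j}$, very close to the $j$th frame, and put $N=2n$. Apply the right inverse to the small functional $\sum_{j\le n}(\mathsf d_{n+j}-\mathsf d_j)$. We obtain $w(V)$ and $c(V)\in\R^N$, continuous in $V$, with
\[
q^Vw+\sum_{j\le N}c_j\mathsf d_j=0,\qquad c_j\ge\tfrac12\ \ (j\le n),\qquad c_j=-1\ \ (j>n).
\]

\emph{Step 3: the full system.}
Let $W(s)=\sum_jV^{\phi+s_j\phi_1}_{x_j,r}$. Let $D_j$ and $M_j$ denote the operators $D_r$ and $M_r$ of the $j$th bump. For $(w,\pi,\eta)\in X\times L^N\times\R^N$, consider the equations
\begin{equation}\label{eq:system}
\begin{aligned}
q^Vw+\sum_j(D_jP)^*\pi_j&=0\quad\text{in }\cF,\\
\pi_j-r^dM_jD_j\Big(Pw-\sum_iGD_i^*\pi_i\Big)-\eta_j\,Dz&=0\quad\text{in }L,\qquad1\le j\le N.
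\end{aligned}
\end{equation}
Suppose that they have a solution with $\eta=0$ and $\pi\ne0$. Testing the first equation with $H^1_0(U)$ gives $w=Pw$. Put $u=w-\sum GD_i^*\pi_i$. The second equation says that $\pi_j=r^dM_jD_ju$, so $u\ne0$. Also $q^V(GD_j^*\pi_j,v)=\langle\pi_j,D_j(v-Pv)\rangle$, and therefore
\[
q^V(u,v)=-\sum_j\langle\pi_j,D_jv\rangle=-B^{W(s)}(u,v).
\]
Since $V$ vanishes in $O'$, this means that $\mu$ is an eigenvalue of $T_{V+W(s)}$.

Let $\mathcal A(V,s,r)$ be the linear operator on the left of \eqref{eq:system}. For $i\ne j$, Lemma~\ref{lem:local}(iii) gives $\|D_jGD_i^*\|\lesssim r^{-d/2}$. Together with Lemma~\ref{lem:blowup}, this shows that $\mathcal A(V,s,r)$ converges in norm as $r\to0$, uniformly in $V$ and $s$. In the limit, $D_jP$ is replaced by $D_0P$ at $x_j$, and the second equation becomes
\[
(I+M(s_j)\mathsf G)\pi_j-\eta_jDz=0 .
\]
By Steps 1 and 2, the limit $\mathcal A(V,0,0)$ is onto, and its kernel contains $(w(V),(c_j(V)\pi_0)_j,0)$. For $V$ near $\mathcal P$ and small $s$ and $r$, project this vector orthogonally onto the kernel of $\mathcal A(V,s,r)$. The projection is continuous in $(V,s)$, and it converges uniformly as $r\to0$.

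At $r=0$, the components $(\pi_j,\eta_j)$ of the projection equal $\tilde c_j(\pi(s_j),\eta(s_j))$, where $\tilde c_j$ is close to $c_j(V)$. So, on a small cube $|s_j|\le s_0$, we have $\pi_j\ne0$, and $\eta_j$ has fixed opposite signs on the faces $s_j=\pm s_0$. These properties hold uniformly, so they persist for a small $r>0$. We rescale the cube and put $\Phi_j=\pm\eta_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}
\begin{proof}
By A-2, after an arbitrarily small smooth perturbation we may assume that $\Gamma\cap O$ contains no analytic arc. Choose disjoint balls $O_n\Subset O$, centered on $\Gamma$, that shrink to one point of $O$. Prescribe the sign of the interval in the hypothesis.

We apply Lemma~\ref{lem:step} inductively in $O_n$, with a number $\eps_n$ and with
\[
\mathcal P_n=\Big\{\sum_{i<n}W_i(s^i):s^i\in[-1,1]^{N_i}\Big\}.
\]
This produces $\lambda_n$, $W_n$, $\mathcal N_n$ and $\Phi_n$. The numbers $\eps_i$ with $i>n$ are chosen after $\mathcal N_n$. We can therefore arrange that $\sum\eps_n$ is as small as we wish, and that
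\[
V_n(s):=\sum_{i\ne n}W_i(s^i)\in\mathcal N_n
\]
for every $n$ and every $s=(s^i)$ in the compact product $\prod_i[-1,1]^{N_i}$.

The functions $s\mapsto\Phi_n(V_n(s),s^n)$ are continuous. By the Poincar\'e--Miranda theorem, any finite number of them have a common zero. By compactness, all of them have a common zero $s$. The field $V=\sum_nW_n(s^n)$ is small in $C^1$ and smooth except at one point, and every $\lambda_n$ is an eigenvalue of $K_{\Gamma_V}$. The essential spectrum is unchanged, as noted after Lemma~\ref{lem:local}; it contains $0$ because it is closed. Finally, the $\lambda_n$ are nonzero, have the prescribed sign, and tend to $0$. So infinitely many of them lie in the interior of the given interval.
\end{proof}

\section{Local estimates}\label{sec:est}

We now supply the proofs of Lemmas~\ref{lem:local}--\ref{lem:var}.

\subsection{Proof of Lemma~\ref{lem:local}}
\begin{proof}
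Consider first the half-space, with $\mu<1/2$; for $\mu>1/2$, exchange the two sides. Put $\tilde v=v$ for $y_d<0$, and $\tilde v(y)=2v(y',-y_d)-v(y)$ for $y_d>0$. Let $\chi$ be even in $y_d$, and let $n_\pm$ be the $L^2$ norm of $\chi\nabla v$ on $\{\pm y_d>0\}$. Then
\[
\int\kappa\,\chi^2\,\nabla v\cdot\nabla\tilde v\ \ge\ (1-2\mu)\,n_-^2+\mu\,(n_+-n_-)^2\ \gtrsim\ n_-^2+n_+^2 .
\]
This inequality survives a uniformly small change of the coefficient matrix. It therefore holds in small balls in coordinates that flatten a $C^1$ surface. With $\chi=1$ it shows that the symmetric form $q$ is bounded below, which proves (i). Testing $qv$ with $\chi^2\tilde v$, for a cutoff $\chi$, proves (ii). For (iii), apply (ii) repeatedly to tangential difference quotients, and recover the normal derivatives from the equation.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cauchy}}
\begin{proof}
Normalize $v(x_0)=0$, and let $\eta\lesssim1$ be the supremum of $|Jv|$ over $\Gamma\cap Y_{\rho/2}$. On this set, $v$ and its one-sided gradients are $O(\eta)$. By Green's formula, $\mathbf 1_\Omega v=F+v_1$ in $Y_{\rho/2}$. Here $v_1$ is harmonic in $Y_{\rho/2}$, and $F$ is the sum of a single-layer and a double-layer potential with densities $O(\eta)$. In particular, $\|F\|_{L^2(Y_{\rho/2})}\lesssim\eta$.

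Let $s=\rho/8$. For small $\rho$, the ball of radius $s$ about $x_0+s\nu$ lies outside $\Omega$, so the $L^2$ norm of $v_1$ on it is $O(\eta)$. On the concentric ball of radius $2s$, the norm is $O(1)$. The logarithm of the $L^2$ norm of a harmonic function on concentric balls is convex in the logarithm of the radius. Hence the norm on the ball of radius $2^{1-\theta}s$ is $O(\eta^\theta)$. This ball contains $Y_{2\rho'}$, where $2\rho'=(2^{1-\theta}-1)s$. The same argument on the other side gives $\|v\|_{L^2(Y_{2\rho'})}\lesssim\eta^\theta$. Now apply Lemma~\ref{lem:local}(ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:blowup}}
\begin{proof}
Let $\|\pi\|_L\le1$ and $z=(q^\flat)^{-1}D^*\pi$. Take a smooth $\chi$ that vanishes near the cube and equals $1$ near infinity. With $z$ and $v$ normalized to have mean zero on the cube,
\[
q^\flat(\chi z,v)=\int\kappa\,(z\nabla\chi\cdot\nabla v-v\nabla\chi\cdot\nabla z).
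\]
By Rellich's theorem, this functional of $v$ depends compactly on $z$. So the functions $\chi z$ form a precompact subset of $H$. Given $\eps>0$, there is thus a radius $R$, independent of $\pi$, such that $z$ is within $\eps$ of a function $z^R$ supported in $\{|y|<R\}$.

The function $z_r=r^{d-1}(GD_r^*\pi)\circ\Xi_r$ satisfies $Dz_r=r^dD_rGD_r^*\pi$. It solves the same equation as $z$, but on the rescaled set $U$, and with a coefficient matrix that equals $I+O(rR)$ for $|y|<R$. For small $r$, the function $z^R$ solves this equation up to an error $O(\eps+rR)$. The invertibility of $q$ on $H_0^1(U)$ is scale invariant, so $\|Dz_r-Dz\|_L\lesssim\eps+rR$. Let $r\to0$, and then $\eps\to0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:var}}
\begin{proof}
On $\Gamma$ we have $(V\cdot\nu)\,dS=r^d\phi(y')\,dy'$. Both statements about $B_1^V$ thus follow from \eqref{eq:hadamard}, Lemma~\ref{lem:local}(iii) and Taylor's formula.

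For the second variation, let $M_r^{(1)}$ and $M_r^{(2)}$ be the linear and quadratic parts of $M_r$ in $k$. The quantity to be estimated is
\[
\langle M_r^{(2)}D_rw,D_rv\rangle-\langle r^dD_rGD_r^*M_r^{(1)}D_rw,M_r^{(1)}D_rv\rangle .
\]
Replacing $D_rw$ and $D_rv$ by $D_0w$ and $D_0v$ costs $O(r)|v|_Y$. By Lemma~\ref{lem:blowup}, passing to the limit in the remaining operators costs $o(1)|Jv(x)|$. We are left with the half-space, with $V=ke_d$, and with the piecewise linear solutions
\[
w=a'\cdot y'+\alpha y_d/\kappa,\qquad v=p'\cdot y'+\beta y_d/\kappa,\qquad\alpha=\sqrt m\,a_d,\quad\beta=\sqrt m\,p_d .
\]
By \eqref{eq:A} and an integration by parts,
\[
B_1(w,z)=\int_{y_d=0}\phi\,a'\cdot\nabla'z-\alpha\int\nabla k\cdot\nabla z,\qquad B_2(w,v)=\alpha\beta\int\kappa^{-1}|\nabla k|^2 .
\]
Write $k=k_0+k_1$, where $k_0$ has trace zero on $\{y_d=0\}$ and $k_1$ is harmonic on both sides. Let $\Lambda=(-\Delta')^{1/2}$. The two values of $\kappa$ add up to $\lambda$. Hence $(q^\flat)^{-1}B_1w=-\alpha k_0/\kappa+z_1$, where $z_1$ is harmonic on both sides and has the trace
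\[
-\lambda^{-1}\Lambda^{-1}\big(a'\cdot\nabla\phi+2\alpha\Lambda\phi\big).
\]
The two values of $\kappa^{-1}$ add up to $-\lambda/m$. By Plancherel's theorem,
\begin{align*}
B_1\big((q^\flat)^{-1}B_1w,v\big)&=\alpha\beta\int\kappa^{-1}|\nabla k_0|^2+\lambda^{-1}\big(N_\phi a'\cdot p'+4\alpha\beta\tr N_\phi\big),\\
B_2(w,v)&=\alpha\beta\int\kappa^{-1}|\nabla k_0|^2-\lambda m^{-1}\alpha\beta\tr N_\phi .
\end{align*}
Since $4m+\lambda^2=1$, the second line minus the first equals $\QQ_\phi(a,p)$.
\end{proof}

\end{document}
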